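# A spectral outpost as an average: a short proof of the Bertola–Lee theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola and Lee found the asymptotics of orthogonal polynomials, their zeros and their correlation kernel when finitely many eigenvalues of a random Hermitian matrix settle near a point outside the spectrum. We give a short proof. The model problem containing the outpost has an exact solution: the average of elementary outer parametrices over a small Coulomb gas. One residue computation verifies this, and Laplace's method then gives the asymptotics. No matching at the outpost is needed, and the transition values require no separate construction.

## 1. Introduction

Suppose that the effective potential of a unitary ensemble vanishes to order $1/\gamma=2\nu+2$ at a point $\xi$ outside the spectrum. Multiplying the weight near $\xi$ by $N^{2\kappa\gamma}$ attracts about $\kappa$ eigenvalues to this *outpost*.

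**Previous results.** The case $\kappa=0$ is treated in [DKMVZ]. Eynard [E] predicted that in general the eigenvalues at the outpost form a finite ensemble with weight $e^{-\zeta^{2\nu+2}}$. In a related double scaling, Claeys [C] proved the kernel asymptotics for $\nu=0$, including the transitions at half-integer $\kappa$. Mo [M] proved them for all $\nu$ away from the transitions.

The strongest result I know is that of Bertola and Lee [BL]. For all $\nu$ and $\kappa$ it gives strong asymptotics with error $O(N^{-2\gamma})$, the zeros and the kernel. They also describe a scheme for reaching error $O(1/N)$.

The proofs in [C, M, BL] match a local Hermite or Freud parametrix at $\xi$ to an outer parametrix. The basic matching fails at half-integer $\kappa$. In [BL] it is repaired by two partial Schlesinger transformations. One must then show that their denominators do not vanish, and that the constructions from the two sides of a transition agree.

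**What is new.** We replace these steps by one formula, (5) below, which is the same for all $\nu$ and $\kappa$. It gives an approximation with error $O(1/N)$ in closed form (Theorem 1). Expanding it gives the results of [BL], with explicit transition weights and an explicit subleading term of the kernel (Theorem 2). The only normalizing denominator is a sum of positive numbers.

We work in the one-band setting in which [BL] prove their results. The multi-band extension sketched in their Appendix B is not treated here.

**Sources of ideas.** Our gas is essentially Eynard's mean-field integral [E, §5], which follows [BDE]. The point here is that it solves the model problem exactly. Solving Riemann–Hilbert problems by Fredholm theory goes back to [IIKS]; see [GGJMM] for soliton gases. Around the band we compare with Hermite polynomials through the transport map used for $\beta$-ensembles in [S].

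## 2. Statement

### Setting

We absorb the temperature into $V$. After an affine change of variable, the band is $[-2,2]$ and $\xi>2$.

Let $V$ be real analytic on $\mathbb R$, with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Assume that the density of its equilibrium measure $\rho$ is $\sqrt{4-x^2}$ times a positive analytic function on $[-2,2]$. Put
$$g(z)=\int\log(z-x)\,d\rho(x),\qquad \varphi=V-g_+-g_-+\ell ,$$
where the constant $\ell$ makes $\varphi=0$ on the band. Assume that $\varphi>0$ on the rest of $\mathbb R$, except for a zero of order $m=2\nu+2$ at $\xi$.

Let $J\ni\xi$ be a bounded open interval at positive distance from the band, and set
$$\gamma=1/m,\qquad \varepsilon=N^{-\gamma},\qquad w=\varepsilon^{-2\kappa\chi_J}e^{-NV},\qquad \mu=\varepsilon^{-2\kappa\chi_J}e^{-N\varphi}.$$
Note that $1/N\le\varepsilon^2$.

Let $p_j$ be the monic orthogonal polynomials for $w$, with squared norms $h_j$. Fix $r\in\mathbb Z$ and let $n=N+r$. With $\mathcal CF(z)=\frac1{2\pi i}\int\frac{F(x)\,dx}{x-z}$, the matrix of [FIK] and its normalization are
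$$Y=\begin{pmatrix}p_n&\mathcal C(p_nw)\\ \frac{-2\pi i}{h_{n-1}}p_{n-1}&\frac{-2\pi i}{h_{n-1}}\mathcal C(p_{n-1}w)\end{pmatrix},\qquad T=e^{-N\ell\sigma_3/2}\,Y\,e^{-N(g-\ell/2)\sigma_3},$$
where $\sigma_3=\operatorname{diag}(1,-1)$. Then $\det T=1$, $T=(\mathbf 1+O(1/z))z^{r\sigma_3}$ at infinity, and on $\mathbb R$
$$T_+=T_-\begin{pmatrix}e^{-N(g_+-g_-)}&\mu\\0&e^{N(g_+-g_-)}\end{pmatrix}.\tag{1}$$
Off the band, the diagonal entries in (1) equal $1$.

**Near the outpost.** Write $\varphi=u^m$ with $u$ analytic and $u'(\xi)>0$. Put $\zeta=u/\varepsilon$, so that $\mu=\varepsilon^{-2\kappa}e^{-\zeta^m}$ near $\xi$. Fix a small closed disc $D$ centred at $\xi$ on which $u$ is conformal, with $D\cap\mathbb R\subset J$. Fix a compact interval $I$ centred at $\xi$ in the interior of $D$.

**Near the band.** Write $z=t+1/t$ with $|t|>1$. The usual outer parametrix is
$$\Psi=\beta\begin{pmatrix}1&i/t\\-i/t&1\end{pmatrix}t^{r\sigma_3},\qquad \beta=(1-t^{-2})^{-1/2}.$$
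It has determinant $1$ and satisfies
$$\begin{gathered}\Psi_+=\Psi_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(-2,2),\qquad \Psi=O(|z\mp2|^{-1/4})\text{ at }\pm2,\\ \Psi=(\mathbf 1+O(1/z))z^{r\sigma_3}\text{ at }\infty.\end{gathered}\tag{2}$$

A superscript $\mathrm H$ refers to the Hermite case $w=e^{-Nx^2/2}$, $r=0$. Let $f$ be the increasing map of $[-2,2]$ that carries $\rho$ to the semicircle law. By Lemma 1 it extends conformally to a neighbourhood of the band. Let $U$ be the interior of a sufficiently thin ellipse around the band, and put
$$\Pi=\Psi\ \text{ outside }U,\qquad \Pi=\Psi\,(\Psi^{\mathrm H}\circ f)^{-1}\,(T^{\mathrm H}\circ f)\ \text{ in }U.$$
The matrix $\Pi$ does not involve the outpost. Inserting the classical Hermite asymptotics turns it into the usual bulk and Airy parametrices.

### The gas

For $x\in I$ put
$$b_x(s)=\frac{s-t(x)}{s\,t(x)-1},\qquad B_x(z)=b_x(t(z)),\qquad S(x)=\frac{t(x)^{2r}}{2\pi(x^2-4)}.$$
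Then $|B_x|<1$ off the band, and $B_{x,+}B_{x,-}=1$ on it. Also $B_x(z)=\tanh(X(z)-X(x))$ with $X(z)=\frac14\log\frac{z-2}{z+2}$. Hence
$$B_x(x')=-B_{x'}(x),\qquad B_x'(x)=\frac1{x^2-4},\qquad B_x(z)=\frac{B_\xi(z)-B_\xi(x)}{1-B_\xi(z)B_\xi(x)}.\tag{3}$$

For $y=(y_1,\dots,y_k)\in I^k$, let $b_y=\prod_j b_{y_j}$ and $B_y=\prod_j B_{y_j}$, and define
$$\Psi_y=b_y(0)^{\sigma_3}\,\Psi\,B_y^{\sigma_3},\qquad W_k(y)=\prod_{i<j}B_{y_i}(y_j)^2\prod_jS(y_j)\mu(y_j).\tag{4}$$
Since $b_y(0)b_y(\infty)=1$, each $\Psi_y$ satisfies (2).

Put $Z_k=\frac1{k!}\int_{I^k}W_k$, with $Z_0=1$, and $Z=\sum_kZ_k$. These weights define a random configuration $y$ with a random number $k$ of points. Our parametrix is the expectation
$$\boxed{\,M(z)=\mathbb E\,\Psi_y(z)=\frac1Z\sum_{k\ge0}\frac1{k!}\int_{I^k}\Psi_y(z)\,W_k(y)\,dy.\,}\tag{5}$$
For fixed $N$, and locally uniformly off $[-2,2]\cup I$, the terms are $O(C^k/k!)$. So the series converges.

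Estimates for $T$ below are uniform for bounded $\kappa$. They are uniform for $|\operatorname{Im}z|\ge1$, and on compact sets up to the real axis. The endpoints of $I$ and $J$, where the second columns have logarithmic singularities, are excluded from these compact sets.

**Theorem 1.** *As $N\to\infty$,*
$$T=(\mathbf 1+O(1/N))\,M\Psi^{-1}\Pi .$$

### The Bertola–Lee asymptotics

Let $P_k$ and $\eta_k$ be the monic orthogonal polynomials and squared norms for the Freud weight $e^{-\zeta^m}$. Put
$$K=\max(0,\lfloor\kappa+\tfrac12\rfloor),\quad \delta=\kappa-K,\quad \tau=t(\xi),\quad \Lambda(z)=\frac1{(z^2-4)u'(z)},\quad\lambda=\Lambda(\xi).$$
Thus $\delta<\frac12$, and $\delta\ge-\frac12$ unless $K=0$. Define
$$q_k=\frac{\tau^{2r}\eta_k\lambda^{2k+1}}{2\pi}\,\varepsilon^{2k+1-2\kappa}.$$
Let $(\pi_k)$ be the probability vector on $\{k\ge0:|k-K|\le1\}$ with $\pi_k\propto q_0\cdots q_{k-1}$. Finally, set
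$$\overline\Psi=\sum_k\pi_k\,\tau^{k\sigma_3}\Psi B_\xi^{k\sigma_3}.$$

**Theorem 2.**

**(a) Away from the outpost.** *Outside the interior of $D$,*
$$T=(\mathbf 1+O(N^{-2\gamma}))\,\overline\Psi\,\Psi^{-1}\Pi .$$

**(b) At the outpost.** *Let $Y^{\mathrm F}$ be the matrix $Y$ of degree $K$ for the Freud weight, and put*
$$\Omega=\varepsilon^{-\delta\sigma_3}Y^{\mathrm F}(\zeta)\,\varepsilon^{\kappa\sigma_3},\qquad Q=\begin{pmatrix}0&\frac{\eta_K}{2\pi i}\varepsilon^{1-2\delta}\\ \frac{2\pi i}{\eta_{K-1}}\varepsilon^{1+2\delta}&0\end{pmatrix}.$$
*For $K=0$, the second row of $Y^{\mathrm F}$ is $(0,1)$ and $Q_{21}=0$. Let $G$ be $\overline\Psi u^{-K\sigma_3}(\mathbf 1+Q/u)$ minus its principal part at $\xi$. Then in $D$,*
$$T=(\mathbf 1+O(N^{-2\gamma}))\,G\,\Omega .$$

**(c) Kernel.** *Let*
$$\mathcal K(\zeta,\zeta')=\Big(w(x)w(x')\frac{dx}{d\zeta}\frac{dx'}{d\zeta'}\Big)^{1/2}\sum_{j<n}\frac{p_j(x)p_j(x')}{h_j}$$
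*be the correlation kernel in the coordinate $\zeta$. Let $\mathsf K_k^a$ be the correlation kernel of the $k$-point ensemble with weight $e^{-\zeta^m+a\zeta}$, and let $a_k=\frac{d}{du}\log(\Lambda^kt^{2r})\big|_{\xi}$. Uniformly for bounded real $\zeta,\zeta',\kappa$,*
$$\mathcal K=\sum_k\pi_k\mathsf K_k^{\varepsilon a_k}+O(N^{-2\gamma})=\sum_k\pi_k\mathsf K_k^0+O(N^{-\gamma}).$$

**(d) Zeros.** *Fix $\kappa$ and let $N$ be large. If $K=0$, then $p_n$ has no zeros outside $U$. If $K\ge1$, put*
$$\omega=\frac{B_\xi(z)}{\lambda\varepsilon},\qquad \theta=\frac1{\tau\lambda\varepsilon\,q_{K-1}}=\mathrm{const}\cdot\varepsilon^{2\delta},$$
*and let $\omega_1<\dots<\omega_K$ be the zeros of $P_K+\theta P_{K-1}$. For sufficiently thin $U$, the polynomial $p_n$ has exactly $K$ zeros outside $U$, located at*
$$\omega=\omega_j+O\big(\varepsilon(1+|\omega_j|)\big).$$
*The one exception is $\delta=-\frac12$ with $\tau q_{K-1}\le1$, when the zero with $j=1$ is absent.*

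Parts (a) and (b) correspond to the improved outer and local approximations of [BL].

Since $\pi_{K\pm1}=O(\varepsilon^{1\mp2\delta})$, part (c) gives $\mathcal K=\mathsf K_K^0+O(N^{-\gamma+2\gamma|\delta|})$. At $\kappa=k+\frac12$, the number $q_k$ does not depend on $N$, and we obtain the transition kernel
$$\mathcal K=\mathsf K_k^0+\frac{q_k}{1+q_k}\big(\mathsf K_{k+1}^0-\mathsf K_k^0\big)+O(N^{-\gamma}).$$

Near $\xi$ we have $\omega=\zeta+O(\varepsilon\zeta^2)$. So part (d), together with (13) below, gives the following in the coordinate $\zeta$.

- For $0<\delta<\frac12$, the $K$ zeros are within $O(N^{-2\gamma\delta})$ of those of $P_K$.
- For $\delta=0$, they converge to those of $P_K+\theta P_{K-1}$, where $\theta$ is constant.
- For $-\frac12\le\delta<0$, there are $K-1$ zeros within $O(N^{-2\gamma|\delta|})$ of those of $P_{K-1}$.
- For $-\frac12<\delta<0$, the remaining *stray zero* is at $\zeta\sim-\theta$. It approaches $\xi$ from the side of the band at the rate $N^{-\gamma+2\gamma|\delta|}$.
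- For $\delta=-\frac12$, the stray zero stays away from $\xi$. If $\tau q_{K-1}>1$, it tends to the point of $(2,\xi)$ where $B_\xi=-1/(\tau q_{K-1})$. Otherwise it is absorbed by the band.

## 3. Proof of Theorem 1

We use three textbook facts, none of which concerns an outpost; see [D, Chapters 3, 5 and 7].

**Hermite asymptotics.** $T^{\mathrm H}=(\mathbf 1+O(1/N))\Psi^{\mathrm H}$ uniformly on compact subsets of $\mathbb C\setminus[-2,2]$, up to the real axis.

**Small-norm theorem.** Let $\Sigma$ be a fixed finite union of smooth arcs and rays meeting transversally. Suppose that $R$ solves, in the $L^2$ sense, the problem $R_+=R_-(\mathbf 1+E)$ on $\Sigma$, $R(\infty)=\mathbf 1$. If $\|E\|_{L^1}+\|E\|_{L^\infty}=O(1/N)$, then $R(z)=\mathbf 1+O\big(1/(N\operatorname{dist}(z,\Sigma))\big)$.

**Heine's formulas.** With $\Delta$ the Vandermonde determinant,
$$\begin{aligned}\frac1{k!}\int_{\mathbb R^k}\prod_j(\omega-s_j)\,\Delta(s)^2e^{-\sum s_j^m}ds&=\eta_0\cdots\eta_{k-1}\,P_k(\omega),\\ \frac1{(k-1)!}\int_{\mathbb R^{k-1}}\Delta(s,\zeta)\Delta(s,\zeta')\,e^{-\sum s_j^m}ds&=\eta_0\cdots\eta_{k-1}\sum_{j<k}\frac{P_j(\zeta)P_j(\zeta')}{\eta_j}.\end{aligned}$$
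The same formulas hold for any other weight.

We also use the following observation. If $F_1,F_2$ have the jump and endpoint behaviour in (2), and $\det F_2=1$, then $F_1F_2^{-1}$ is analytic across the band. Indeed, it has no jump there, and its $O(|z\mp2|^{-1/2})$ singularities are removable.

### The band

**Lemma 1.** *The map $f$ is conformal near $[-2,2]$. In $U$, the matrix $\Pi$ has the jump (1), and its interior boundary values on $\partial U$ are $(\mathbf 1+O(1/N))\Psi$.*

*Proof.* The map is defined by $\rho^{\mathrm H}([f(x),2])=\rho([x,2])$, so it is analytic with $f'>0$ on $(-2,2)$. The functions $\rho([x,2])^{2/3}$ and $\rho^{\mathrm H}([x,2])^{2/3}$ are analytic at $2$, with simple zeros. So the same conclusion holds at $2$, and likewise at $-2$.

Let $\Phi=V-2g+\ell$. On $U\cap\mathbb R$ we have $2\varphi=\Phi_++\Phi_-$ and $2(g_+-g_-)=\Phi_--\Phi_+$. Thus $\Phi$ determines the jump (1). On the band, $\Phi_\pm(x)=\mp2\pi i\rho([x,2])$. The identity theorem gives $\Phi=\Phi^{\mathrm H}\circ f$ in $U\setminus\mathbb R$, so $T^{\mathrm H}\circ f$ has the jump (1).

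The factor $\Psi(\Psi^{\mathrm H}\circ f)^{-1}$ is analytic on $\overline U$, has determinant $1$, and does not depend on $N$. The Hermite asymptotics give the last claim. ∎

### The average is an exact solution

**Lemma 2.** *The matrix $M$ is analytic off $[-2,2]\cup I$, satisfies (2), and has determinant $1$. It has the jump (1) on $I$, with at most logarithmic singularities at the endpoints. Moreover,*
$$\big(M(z')^{-1}M(z)\big)_{21}=\big(\Psi(z')^{-1}\Psi(z)\big)_{21}\;\mathbb E\big[B_y(z)B_y(z')\big].\tag{6}$$

*Proof.* Analyticity and (2) pass to the average. For $s=0$ or $|s|>1$, consider the row vector
$$v_y(z)=b_y(s)\,(i,\ s)\,\Psi(z)B_y(z)^{\sigma_3},\qquad\text{where}\quad (i,\ s)\Psi=\frac\beta t\big(it^r(t-s),\ t^{-r}(st-1)\big).$$
At $s=0$ it is $i$ times the first row of $\Psi_y$. As $s\to\infty$, $v_y/s$ tends to the second row.

Add a point $x$ to the configuration $y\in I^k$. The second component of $v$ acquires a pole at $x$. The displayed formula and (3) give
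$$\operatorname*{Res}_{z=x}v_{(y,x),2}(z)=\frac{i\,t(x)^{-2r}(x^2-4)}{B_y(x)^2}\,v_{y,1}(x).$$
Since $W_{k+1}(y,x)=W_k(y)B_y(x)^2S(x)\mu(x)$, this says that
$$W_{k+1}(y,x)\operatorname*{Res}_{z=x}v_{(y,x),2}(z)=-\frac{\mu(x)}{2\pi i}\,W_k(y)\,v_{y,1}(x).\tag{7}$$

Inside $D$, write $v_{y,2}$ as the sum of its pole terms and its Cauchy integral over $\partial D$, and take the expectation. By symmetry, the $k+1$ poles of a $(k+1)$-point configuration contribute equally, which turns $1/(k+1)!$ into $1/k!$. Hence (7) gives
$$\mathbb E v_{y,2}(z)=\frac1{2\pi i}\int_I\frac{\mu(x)\,\mathbb Ev_{y,1}(x)}{x-z}\,dx+\frac1{2\pi i}\oint_{\partial D}\frac{\mathbb Ev_{y,2}(x)}{x-z}\,dx .$$
The last term and $\mathbb Ev_{y,1}$ are analytic inside $D$. So $\mathbb Ev_y$, and in particular each row of $M$, has the stated jump and endpoint behaviour on $I$.

Now $\det M$ has no jumps, has only removable singularities, and tends to $1$ at infinity. So $\det M=1$. In the same way, $(\mathbb Ev_y)M^{-1}$ is entire and bounded, hence constant.

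Choose $s=t(z')$ with $z'\notin I$. Then $(i,s)\Psi(z')=(0,c)$ with $c\neq0$, and $v_y(z')=(0,c)$ for every $y$. Therefore
$$\mathbb Ev_y(z)=(0,c)M(z')^{-1}M(z),\qquad (i,s)=(0,c)\Psi(z')^{-1}.$$
Taking the first component of the first identity gives (6). Only first columns occur in (6), so it extends to $z,z'\in I$ by continuity. ∎

### Laplace's method

In the variables $\zeta_j=u(y_j)/\varepsilon$, formulas (3) and (4) give
$$W_k(y)\,dy=\frac{q_0\cdots q_{k-1}}{\eta_0\cdots\eta_{k-1}}\;\Gamma_k(\varepsilon\zeta)\,\Delta(\zeta)^2e^{-\sum\zeta_j^m}\,d\zeta .\tag{8}$$
Here, writing $u_j=u(y_j)$,
$$\Gamma_k(u_1,\dots,u_k)=\prod_{i<j}\Big(\frac{B_{y_i}(y_j)}{\lambda(u_j-u_i)}\Big)^2\prod_j\frac{t(y_j)^{2r}\Lambda(y_j)}{\tau^{2r}\lambda}.$$
This function is smooth, positive and independent of $N$. The quotient $B_{y_i}(y_j)/(u_j-u_i)$ is symmetric and equals $\Lambda$ on the diagonal. So on the diagonal each of its partial derivatives is $\frac12\,d\Lambda/du$. It follows that
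$$\Gamma_k(u)=e^{a_k\sum u_j}+O(|u|^2).\tag{9}$$

**Lemma 3.** *The following hold uniformly for bounded $\kappa$.*

1. *For fixed $k$ and $F\in C^2(I^k)$,*
$$\frac1{k!}\int_{I^k}FW_k=q_0\cdots q_{k-1}\big(F(\xi,\dots,\xi)+O(\varepsilon^2\|F\|_{C^2})\big).$$
2. *For fixed $j\ge-K$, we have $Z_{K+j}/Z\asymp\varepsilon^{j^2-2j\delta}$. For $|k-K|\le1$, we have $Z_k/Z=\pi_k(1+O(\varepsilon^2))$.*
3. *For fixed $L\ge1$, we have $\mathbb E L^k=O(1)$ and $\mathbb E[L^k;\,|k-K|\ge2]=O(\varepsilon^2)$. Moreover, $\mathbb E[L^k;\,k\ge k_0]$ is smaller than any prescribed power of $\varepsilon$ if the constant $k_0$ is large enough.*

*Proof.* Expand $F\Gamma_k$ to first order in (8). Extending the integral of this Taylor polynomial to $\mathbb R^k$ costs an exponentially small error. The linear term is odd and integrates to zero. The constant term is evaluated by the leading coefficient in Heine's first formula. This proves part 1.

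In particular, $Z_k\asymp\varepsilon^{k^2-2\kappa k}$ for fixed $k$. Hence $Z_{K+j}/Z_K\asymp\varepsilon^{j^2-2j\delta}$. For $j\ge-K$ this exponent is nonnegative. It is at least $2$ when $|j|\ge2$, and it is nondecreasing for integers $j\ge0$.

It remains to bound the tail. Since $|B_x|\le1$, we have $Z_{k+d}\le Z_kZ_d$. Fix an integer $d\ge2|\kappa|+1$. Then $Z_d=O(\varepsilon)$, so $L^dZ_d\le\frac12$ for large $N$. For fixed $k_0\ge K$, summing a geometric series gives
$$\sum_{k\ge k_0}L^kZ_k\le2\sum_{k=k_0}^{k_0+d-1}L^kZ_k=O(Z_{k_0}).$$
Thus $Z\asymp Z_K$, and parts 2 and 3 follow. ∎

### Conclusion of the proof

The matrix $A=M\Psi^{-1}$ is analytic on the Riemann sphere minus $I$, and $\det A=1$. On $\partial D$ we have $\Psi_y=O(L^k)$ for a fixed $L$. By Lemma 3 and the maximum principle, $A^{\pm1}=O(1)$ outside $D$.

Put $R=T(A\Pi)^{-1}$. Then $R(\infty)=\mathbf 1$. By Lemmas 1 and 2, $R$ has no jump in $U$ or on $I$. Its singularities at the endpoints of $I$ and $J$ are at most logarithmic. Its jump on $\partial U$ is $\mathbf 1+O(1/N)$, by Lemma 1 and the bound on $A$.

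On $\mathbb R\setminus(U\cup I)$, its jump is
$$\mathbf 1+\mu\binom{M_{11}}{M_{21}}\big(-M_{21},\ M_{11}\big).$$
On this set $\varphi\ge c\log(2+|x|)$. Also, the first column of $M$ is $O(|x|^r)$, because $|B_y|\le1$ and $\mathbb EL^k=O(1)$. So this jump is exponentially close to $\mathbf 1$ in $L^1\cap L^\infty$.

The small-norm theorem gives $R=\mathbf 1+O(1/N)$ away from the contour. Except at the endpoints of $I$ and $J$, the jumps continue analytically with the same bounds. We may therefore move the contour locally, first shrinking $U$ at the points of $\partial U\cap\mathbb R$. Hence the estimate holds up to the contour. ∎

## 4. Proof of Theorem 2

### Part (a)

For $z\in\partial D$, apply Lemma 3 with $F(y)=\Psi_y(z)$. This gives $M=\overline\Psi+O(\varepsilon^2)$ on $\partial D$. By the maximum principle, $A=\overline\Psi\Psi^{-1}+O(\varepsilon^2)$ outside $D$. Since $A^{-1}=O(1)$ there, Theorem 1 gives (a). ∎

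### Part (b)

The matrices $T$ and $\Omega$ have the same jump in $D$. So $T\Omega^{-1}$ is analytic there, with determinant $1$.

Expand $Y^{\mathrm F}$ at infinity, using orthogonality and the evenness of the Freud weight. Since $Q=O(1)$, we get $\Omega=(\mathbf 1-Q/u+O(\varepsilon^2))u^{K\sigma_3}$ on $\partial D$. The inverse of $\Omega$ is its adjugate, so (a) gives
$$T\Omega^{-1}=\overline\Psi u^{-K\sigma_3}(\mathbf 1+Q/u)+O(\varepsilon^2)\qquad\text{on }\partial D.$$

Integrating this against $(z-\xi)^j$, $j\ge0$, shows that the principal part of the main term is $O(\varepsilon^2)$ on $\partial D$. By the maximum principle, $T\Omega^{-1}$ is bounded in $D$ and equals $G+O(\varepsilon^2)$ there. Since its determinant is $1$, this is (b). ∎

### Part (c)

By the Christoffel–Darboux formula,
$$\mathcal K(\zeta,\zeta')=\Big(\mu(x)\mu(x')\frac{dx}{d\zeta}\frac{dx'}{d\zeta'}\Big)^{1/2}\frac{(T(x')^{-1}T(x))_{21}}{2\pi i(x-x')}.$$
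Near $\xi$ we have $T=RM$ with $R$ analytic, so $R(x')^{-1}R(x)=\mathbf 1+O(|x-x'|/N)$. By Cauchy–Schwarz and Lemma 3,
$$|M_{11}(x)|^2+|M_{21}(x)|^2=O\big(\mathbb E[B_y(x)^2]\big).$$
Writing $t',\beta'$ for the values of $t,\beta$ at $x'$, direct computation gives
$$\frac{(\Psi(x')^{-1}\Psi(x))_{21}}{2\pi i(x-x')}=\frac{\beta\beta'(tt')^r}{2\pi(tt'-1)}=\sqrt{S(x)S(x')\big(1-B_x(x')^2\big)}.$$
Here $B_x(x')=O(\varepsilon)$. Combining these facts with (6), we obtain
$$\mathcal K=(1+O(\varepsilon^2))\,\mathcal L+O\Big(N^{-1}\sqrt{\mathcal L(\zeta,\zeta)\mathcal L(\zeta',\zeta')}\Big),\tag{10}$$
where
$$\mathcal L(\zeta,\zeta')=\Big((S\mu)(x)\,(S\mu)(x')\frac{dx}{d\zeta}\frac{dx'}{d\zeta'}\Big)^{1/2}\,\mathbb E\big[B_y(x)B_y(x')\big].$$

Put $\psi_k(s)=\Delta(s)\,\Gamma_k(\varepsilon s)^{1/2}e^{-\sum s_j^m/2}$. By (8), the configurations with $k-1$ points contribute to $\mathcal L$ the term
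$$\frac{q_0\cdots q_{k-1}}{Z\,\eta_0\cdots\eta_{k-1}}\cdot\frac1{(k-1)!}\int\psi_k(s,\zeta)\,\psi_k(s,\zeta')\,ds .$$
Insert (9) and apply Heine's second formula for the weight $e^{-s^m+as}$, with $a=\varepsilon a_k$. The product of the first $k$ squared norms for this weight is even in $a$, so it equals $\eta_0\cdots\eta_{k-1}+O(\varepsilon^2)$. The term is therefore
$$\frac{Z_k}Z\big(\mathsf K_k^{\varepsilon a_k}(\zeta,\zeta')+O(\varepsilon^2)\big).$$

Since $|B_y|\le1$, configurations with at least $k_0$ points contribute $O\big(\varepsilon^{1-2\kappa}\,\mathbb P(k\ge k_0)\big)$. This is $O(\varepsilon^2)$ for a large fixed $k_0$. Lemma 3 now gives $\mathcal L=\sum_k\pi_k\mathsf K_k^{\varepsilon a_k}+O(\varepsilon^2)$, and (10) proves (c). ∎

### Part (d)

Write $\langle\omega\rangle=1+|\omega|$. Outside $U$ we have $\varepsilon\langle\omega\rangle=O(1)$, and $p_n$ has the same zeros as $T_{11}/\Psi_{11}$. Theorem 1 gives
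$$T_{11}/\Psi_{11}=\mathbb E\big[b_y(0)B_y(z)\big]+O(N^{-1})\,\mathbb E\big[b_y(0)|B_y(z)|\big].$$

Now $b_y(0)B_y=\prod_jt(y_j)B_{y_j}$, and $B_\xi(y_j)=\lambda\varepsilon\zeta_j+O(\varepsilon^2\zeta_j^2)$. By the last identity in (3),
$$t(y_j)B_{y_j}(z)=\tau\lambda\varepsilon\big(\omega-\zeta_j+O(\varepsilon\langle\omega\rangle\langle\zeta_j\rangle^2)\big).$$
So (8), Heine's first formula and Lemma 3 give, for a large fixed $k_0$,
$$\frac{T_{11}}{\Psi_{11}}=\sum_{k<k_0}\frac{Z_k}Z(\tau\lambda\varepsilon)^k\big(P_k(\omega)+O(\varepsilon\langle\omega\rangle^k)\big)+O(\varepsilon^{K+1}).\tag{11}$$
This is uniform on the whole complement of $U$. Indeed, near $\infty$ and the endpoints of $I$ and $J$, the left side and the main terms are analytic and $\langle\omega\rangle\asymp1/\varepsilon$. So the maximum principle applies there.

Divide (11) by the coefficient of $P_K$, which is of order $\varepsilon^K$. By Lemma 3, the other coefficients become

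- $\theta(1+O(\varepsilon^2))$ for $k=K-1$;
- $O(\varepsilon\theta)$ for $k<K-1$;
- $O(\varepsilon^{1-2\delta+k-K})$ for $k>K$.

Thus, up to a constant factor, $T_{11}/\Psi_{11}$ equals
$$P_K(\omega)+\theta P_{K-1}(\omega)+O\big(e(\omega)\,(\theta+\langle\omega\rangle)\langle\omega\rangle^{K-1}\big),\qquad e(\omega)=\varepsilon+\varepsilon^{2-2\delta}\langle\omega\rangle.\tag{12}$$
Since $\delta<\frac12$, we have $e(\omega)\to0$ uniformly. Moreover, $e(\omega)=O(\varepsilon)$ if $\delta\le0$ or if $\omega$ is bounded. For $K=0$ we read $\theta=0$. Then (12) is $1+o(1)$, so there are no zeros.

Let $K\ge1$, and let $x_1<x_1'<x_2<\dots<x_K$ be the interlacing zeros of $P_K$ and $P_{K-1}$. The function $P_K/P_{K-1}$ increases from $-\infty$ to $\infty$ on each interval between its poles. Hence $\omega_1<x_1$, and $x_{j-1}'<\omega_j<x_j$ for $j\ge2$. So the $\omega_j$ are separated uniformly in $\theta$, and only $\omega_1$ can be unbounded. Their sum is $-\theta$ by parity. Together with the implicit function theorem, this gives
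$$\begin{gathered}\omega_1=-\theta+O(1),\qquad \omega_j=x_j+O(\theta)\ \text{ as }\theta\to0,\\ \omega_j=x'_{j-1}+O(1/\theta)\ \text{ as }\theta\to\infty\quad(j\ge2).\end{gathered}\tag{13}$$

By the separation, at most one of the ratios $d_j=|\omega-\omega_j|/(\langle\omega\rangle+|\omega_j|)$ can be small. Therefore
$$|P_K+\theta P_{K-1}|=\prod_j|\omega-\omega_j|\ \ge\ c\,\big(\min_jd_j\big)\,(\theta+\langle\omega\rangle)\langle\omega\rangle^{K-1}.$$

Every zero of (12) thus has $d_j=O(e(\omega))=o(1)$ for some $j$. This forces $\langle\omega\rangle\asymp\langle\omega_j\rangle$. All $\omega_j$ are bounded when $\delta>0$, so in every case $e(\omega)=O(\varepsilon)$ at such a zero. Hence all zeros lie in the disjoint discs $|\omega-\omega_j|<C\varepsilon\langle\omega_j\rangle$. For large $C$, Rouché's theorem gives exactly one zero in each disc that corresponds to points outside $U$.

Finally, $B_\xi=\lambda\varepsilon\omega$ maps the complement of the band in the Riemann sphere conformally onto the unit disc. In this coordinate all the discs shrink to $0$, except when $\delta=-\frac12$ and $j=1$. That disc shrinks to $-1/(\tau q_{K-1})$. If $\tau q_{K-1}>1$, this is the image of a point of $(2,\xi)$, which lies outside $\overline U$ when $U$ is thin. Otherwise the disc eventually misses the image of the complement of $U$. ∎
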